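\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{claimm}{Claim}
\newtheorem*{genconj}{Generator Conjecture}

\newcommand{\fieldk}{k}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\HS}{HS}

\begin{document}

\title[A liaison invariant and generators of licci ideals]{A numerical liaison invariant and the number of generators of licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to each Artinian ideal an integer, computed from the Hilbert series of its Koszul homology, and prove that it is constant on even liaison classes. It follows that a licci ideal of height $c$ generated in a single degree $D$ has at most $(c-1)D+1$ minimal generators, and that a level licci algebra of socle degree $s$ has type at most $s+1$. Both bounds are sharp in every height $c\geq 2$ and every degree. The first answers, for equigenerated ideals, a question of Huneke, Polini and Ulrich. Up to an additive constant, both bounds hold in every liaison class of Artinian ideals.
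\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
A basic problem in liaison theory is to find the numerical constraints that distinguish licci ideals from other Cohen-Macaulay ideals in a polynomial ring $S$ over a field. Chong~\cite{Chong2016} showed that the Hilbert functions of many licci ideals satisfy the Eisenbud-Green-Harris conjecture. A proof of that conjecture for all ideals in characteristic zero has recently appeared in a preprint~\cite{OpenAI2026}, so this constraint is not special to licci ideals. The number of generators is expected to be special. An arbitrary Cohen-Macaulay ideal of height $c$ generated in degree $D$ can need $\binom{D+c-1}{c-1}$ generators, whereas for licci ideals the growth should be linear.

Let $\mu(I)$ be the minimal number of generators of $I$, and let $T(I)$ be the largest shift in the last module of the minimal free resolution of $S/I$. Huneke, Polini and Ulrich~\cite{HPU2026a,HPU2026b} have posed a series of questions comparing these two numbers. We consider the following version.

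\begin{genconj}
Every licci ideal $I\subsetneq S$ satisfies $\mu(I)\leq T(I)$.
\end{genconj}

In height two this follows from the Hilbert-Burch theorem, and for Gorenstein ideals of height three it follows from the structure theorem of Buchsbaum and Eisenbud~\cite{BuchsbaumEisenbud1977}. We refer to \cite{HPU2026a,HPU2026b} for further cases, and to Mantero, Mastroeni and McCullough~\cite{MMM2026} for licci ideals generated by quadrics. The classical restriction on Betti tables is due to Huneke and Ulrich~\cite[Corollary 5.13]{HunekeUlrich1987}: a licci ideal of height $c$ and initial degree $D$ satisfies
\begin{equation}\label{eqn:HU}
T(I)\geq (c-1)D+1.
\end{equation}
This restricts the shifts, but not the number of generators.

We prove the conjecture for all equigenerated licci ideals, in every height, degree and characteristic. In fact the right side of \eqref{eqn:HU} already bounds $\mu(I)$. As in \cite{Chong2016}, all ideals and all links in this paper are homogeneous.

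\begin{thm}\label{thm:generators}
If $I\subsetneq S$ is a licci ideal of height $c$ generated by forms of degree $D$, then
\[
\mu(I)\leq (c-1)D+1\leq T(I).
\]
For all $c\geq 2$ and $D\geq 1$, there is such an ideal for which both inequalities are equalities.
\end{thm}

The same argument restricts Hilbert functions at the other end. The last entry of the $h$-vector of a level algebra of codimension $c$ and socle degree $s$ can be as large as $\binom{s+c-1}{c-1}$. For licci algebras, the bound of codimension two holds in all codimensions.

\begin{thm}\label{thm:level}
If $I\subsetneq S$ is licci and $S/I$ is level with $h$-vector $(h_0,\dots,h_s)$, then $h_s\leq s+1$. Equality is attained for every $s\geq 0$ in every height $c\geq 2$.
\end{thm}

Both theorems come from a new numerical invariant of even liaison, which we call the `Koszul defect' (Theorem \ref{thm:invariance}). It vanishes on licci ideals, and it extends the two bounds to all other classes (Corollary \ref{cor:allClasses}). We do not settle the Generator Conjecture for ideals generated in several degrees. What the method gives in that case is stated in Section \ref{sec:Variations}.

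The proof builds on three earlier ideas. Huneke~\cite{Huneke1982} discovered that Koszul homology behaves well under even liaison. The series that we use is the Euler characteristic of an approximation complex of Herzog, Simis and Vasconcelos~\cite{HSV1983}. Finally, the comparison of the degree of a Hilbert numerator with its order of vanishing at $1$ goes back to Peskine and Szpiro~\cite{PeskineSzpiro1974b}. We apply that comparison to a series in two variables, whose order of vanishing we control by liaison.

\section{Liaison Theory}\label{sec:Liaison}
Let $\fieldk$ be an infinite field, let $S:=\fieldk[x_1,\dots,x_N]$ have the standard grading, and let $\mm$ be its irrelevant ideal. Ideals are homogeneous and proper. A {\it CI ideal} is an ideal generated by a regular sequence of forms, and $I$ is {\it Artinian} if $S/I$ is. The Hilbert series of a finitely generated graded module $M$ is denoted by $\HS(M)\in\mathbb{Q}(t)$. A Cohen-Macaulay algebra is {\it level} if the socle of an Artinian reduction lies in a single degree $s$. Its type is then the last entry $h_s$ of its $h$-vector.

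\begin{defn}
Ideals $I$ and $I'$ of height $c$ are {\it directly linked} by a CI ideal $\ma\subseteq I\cap I'$ of height $c$ if $\ma:I=I'$ and $\ma:I'=I$. We then write $I\sim I'$. Two ideals lie in the same {\it liaison class} if a finite sequence of direct links joins them, and they are {\it evenly linked} if the sequence can be chosen of even length. An ideal is {\it licci} if its liaison class contains a CI ideal.
\end{defn}

A CI ideal $\langle f_1,\dots,f_c\rangle$ is directly linked to the CI ideal $\langle f_1,\dots,f_{c-1},\ell\rangle$ by $\langle f_1,\dots,f_{c-1},\ell f_c\rangle$, where $\ell$ is a general linear form. Hence every licci ideal is evenly linked to a CI ideal.

We use the following standard facts; see \cite{PeskineSzpiro1974a,Migliore1998}. Let $I$ be Cohen-Macaulay of height $c$, and let $\ma\subsetneq I$ be a CI ideal of height $c$. Then $\ma:I$ is Cohen-Macaulay and directly linked to $I$, and $(\ma:I)/\ma$ is the canonical module of $S/I$ up to a shift. Moreover, the link is preserved modulo a linear form that is a non-zero-divisor on $S/\ma$.

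Given a sequence of links from $I$ to a CI ideal, we may therefore reduce the whole sequence modulo $N-c$ general linear forms. The result is an Artinian licci ideal with the same graded Betti numbers as $I$. {\it From now on we assume that $N=c$ and that the ideals being linked are Artinian.}

The next lemma is the usual reduction to tight double links (cf.\ \cite{KustinMiller1984}).

\begin{lemma}\label{lemma:tight}
Suppose $I$ and $I'$ are evenly linked. Then there are Artinian ideals $I=I_0,I_1,\dots,I_m=I'$ with the following property. For each $i\geq 1$, there are a regular sequence of forms $b_1,\dots,b_{c-1}\in I_{i-1}\cap I_i$ and homogeneous non-zero-divisors $f,g$ of $B:=S/\langle b_1,\dots,b_{c-1}\rangle$ such that
\[
g\cdot I_{i-1}B=f\cdot I_iB.
\]
\end{lemma}

\begin{proof}
We may assume that $I=\ma:J$ and $I'=\ma':J$, where $\ma=\langle f_1,\dots,f_c\rangle$ and $\ma'=\langle g_1,\dots,g_c\rangle$ are CI ideals properly contained in $J$. Choose general forms $p_1,\dots,p_c$ of a large degree. They lie in $J$, and all the sequences
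\[
(p_1,\dots,p_i,f_{i+1},\dots,f_c),\qquad (p_1,\dots,p_i,g_{i+1},\dots,g_c)
\]
are regular. None of them generates $J$ when $i\geq 1$, since $p_1$ has larger degree than every minimal generator of $J$. Thus we can pass from $\ma$ to $\ma'$ by changing one generator at a time, and it suffices to treat $\ma=\langle b_1,\dots,b_{c-1},f\rangle$ and $\ma'=\langle b_1,\dots,b_{c-1},g\rangle$.

In this case we have
\begin{equation}\label{eqn:colon}
g\cdot(fB:JB)=fgB:JB=f\cdot(gB:JB).
\end{equation}
Indeed, if $xJB\subseteq fgB$, then $xf\in fgB$, so $x=gy$ for some $y$ with $yJB\subseteq fB$. This gives the non-trivial inclusion in the first equality, and the second equality is symmetric.
\end{proof}

\section{The Koszul Defect}\label{sec:Defect}
In this section we define the invariant, show that it is constant on even liaison classes, and deduce Theorems \ref{thm:generators} and \ref{thm:level}.

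Let ${\bf f}=(f_1,\dots,f_n)$ be forms of degrees $d_1,\dots,d_n$ that generate an Artinian ideal $I$. Grade the Koszul complex on ${\bf f}$ so that its $i$-th basis element has degree $d_i$. The homology modules $H_p({\bf f};S)$ have finite length, so
\[
h_{\bf f}(t,z):=\sum_{p\geq 0}(-z)^p\,\HS\big(H_p({\bf f};S)\big)
\]
is a polynomial in $t$ and $z$. Set
\[
\Phi_I(t,z):=\frac{(1-t)^c\,h_{\bf f}(t,z)}{\prod_{i=1}^n(1-zt^{d_i})}\in\mathbb{Q}(t,z).
\]
This does not depend on ${\bf f}$. A form in $I$ of degree $e$ annihilates the Koszul homology, so adjoining it to ${\bf f}$ multiplies both $h_{\bf f}$ and the denominator by $1-zt^e$. Any two generating sets can then be compared with their union.

For a non-zero $F\in\mathbb{Q}[t^{\pm1},z^{\pm1}]$, let $v(F)$ be the largest $m$ such that $F\in\langle 1-t,1-z\rangle^m$. This order of vanishing at $(1,1)$ extends to a valuation $v$ on $\mathbb{Q}(t,z)$. We need three evident properties.
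\begin{enumerate}
\item[(V1)] $v(1-zt^a)=1$ for all integers $a$, and $v(1-t^a)=1$ for $a\neq 0$.
\item[(V2)] The substitution $z\mapsto zt^{\varepsilon}$ preserves $v$ for every integer $\varepsilon$.
\item[(V3)] If $F$ is a non-zero Laurent polynomial and $e$ is an integer, then $F(t,t^{-e})$ is divisible by $(1-t)^{v(F)}$.
\end{enumerate}

\begin{defn}
The {\it Koszul defect} of an Artinian ideal $I$ is
\[
\delta(I):=\max\{0,-v(\Phi_I)\}.
\]
\end{defn}

\begin{thm}\label{thm:invariance}
Evenly linked Artinian ideals have the same Koszul defect. In particular, $\delta(I)=0$ if $I$ is licci.
\end{thm}

\begin{proof}
Let $I$ and $I'$ be evenly linked. By Lemma \ref{lemma:tight}, we may assume that $g\cdot IB=f\cdot I'B$, where $B=S/\langle {\bf b}\rangle$ for a regular sequence ${\bf b}=(b_1,\dots,b_{c-1})$ in $I\cap I'$, and $f,g$ are homogeneous non-zero-divisors of $B$. Put
\[
\varepsilon:=\deg(g)-\deg(f),\qquad P(t,z):=\prod_{l=1}^{c-1}\big(1-zt^{\deg(b_l)}\big).
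\]
Note that $(1-t)^c\HS(B)=P(t,1)$.

Choose forms ${\bf f}=(f_1,\dots,f_n)$ of degrees $d_i$ whose images minimally generate $IB$, and write $\Delta(t,z):=\prod_{i=1}^n(1-zt^{d_i})$. Let $Z_p$ be the module of $p$-cycles of the Koszul complex $K({\bf f};B)$, and define
\[
\Psi(t,z):=\frac{(1-t)^c}{\Delta(t,z)}\sum_{p\geq0}(-z)^p\HS(Z_p).
\]

\begin{claimm}
$\delta(I)=\max\{0,\,c-2-v(\Psi)\}$.
\end{claimm}

\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{$\blacksquare$}
Let $\mathcal{K},\mathcal{Z},\mathcal{B},\mathcal{H}$ be the sums $\sum_p(-z)^p\HS(-)$ taken over the chains, cycles, boundaries and homology of $K({\bf f};B)$ respectively. Then $\mathcal{K}=\mathcal{Z}-z\mathcal{B}$ and $\mathcal{H}=\mathcal{Z}-\mathcal{B}$, so
\begin{equation}\label{eqn:KZH}
z\mathcal{H}=\mathcal{K}-(1-z)\mathcal{Z}.
\end{equation}
We have $\mathcal{K}=\HS(B)\Delta$. Since ${\bf b}$ is a regular sequence, $H_p({\bf f};B)\cong H_p({\bf f},{\bf b};S)$. The sequence $({\bf f},{\bf b})$ generates $I$, and hence $(1-t)^c\mathcal{H}=\Phi_I\,\Delta\,P$. Multiplying \eqref{eqn:KZH} by $(1-t)^c/\Delta$ gives
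\begin{equation}\label{eqn:key}
(1-z)\,\Psi(t,z)=P(t,1)-z\,P(t,z)\,\Phi_I(t,z).
\end{equation}
By (V1), both $P(t,1)$ and $P(t,z)$ have value $c-1$. If $v(\Phi_I)\geq0$, then \eqref{eqn:key} yields $v(\Psi)\geq c-2$. If $v(\Phi_I)<0$, then the second term on the right of \eqref{eqn:key} has strictly smaller value than the first, so $v(\Psi)=c-2+v(\Phi_I)$. The claim holds in both cases.
\end{proof}

Now choose forms $f_i'$ of degrees $d_i+\varepsilon$ with $ff_i'=gf_i$ in $B$. Their images minimally generate $I'B$. Let $\Psi'$ be the series defined by ${\bf f}'=(f_1',\dots,f_n')$. The differentials $\partial$ of $K({\bf f};B)$ and $\partial'$ of $K({\bf f}';B)$ satisfy $g\partial=f\partial'$ on $\bigwedge B^n$. Since $f$ and $g$ are non-zero-divisors, the two complexes have the same cycles, with the degrees of the $p$-cycles shifted by $p\varepsilon$. Therefore
\[
\Psi'(t,z)=\Psi(t,zt^{\varepsilon}).
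\]
By (V2) and the claim, applied to both ideals, we get $\delta(I)=\delta(I')$.

Finally, a CI ideal with generators of degrees $a_1,\dots,a_c$ has
\[
\Phi=\prod_{i=1}^c\frac{1-t^{a_i}}{1-zt^{a_i}},
\]
which has value $0$. Every licci ideal is evenly linked to a CI ideal, so it has defect $0$.
\end{proof}

The following inequality turns the defect into a bound on generators.

\begin{prop}\label{prop:main}
Let $\ma$ be a CI ideal generated by forms of degrees $a_1,\dots,a_c$, and put $\sigma:=\sum_{i=1}^c(a_i-1)$. Let $J\supsetneq\ma$ be an ideal such that $J/\ma$ is minimally generated by forms $g_1,\dots,g_r$ of degrees $e_1\leq\dots\leq e_r$. Then
\[
r+e_1-1\leq\sigma+\sum_{j=1}^r(e_j-e_1)+\delta(J).
\]
\end{prop}

\begin{proof}
Write $e:=e_1$ and $C:=S/\ma$. Let $h(t,z)$ be the polynomial attached to the $c+r$ generators of $J$ consisting of $g_1,\dots,g_r$ and the given generators of $\ma$. Their Koszul homology is $H_p:=H_p(g_1,\dots,g_r;C)$. We study the Laurent polynomial
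\[
q(t):=h(t,t^{-e})=\sum_{p=0}^r(-1)^p\,t^{-pe}\HS(H_p).
\]

First we show that $q(t)\in 1+t\,\mathbb{Z}[t]$. The $p$-th module of the Koszul complex over $C$ vanishes in degrees below $pe$. Its component of degree $pe$ is $\bigwedge^pV$, where $V$ is spanned by the basis elements of degree $e$. For $p\geq1$, the differential on this component is the composition
\[
\textstyle\bigwedge^pV\longrightarrow\bigwedge^{p-1}V\otimes V\longrightarrow\bigwedge^{p-1}V\otimes C_e.
\]
The first map is injective in every characteristic. The second is injective because the $g_j$ of degree $e$ are linearly independent in $C$. Hence $H_p$ vanishes in degrees at most $pe$ for all $p\geq 1$. Also $H_0=S/J$ has dimension one in degree zero, so the assertion follows.

Next we find the degree of $q$. The ring $C$ is Gorenstein of socle degree $\sigma$, and the Koszul complex is self-dual. With $E:=e_1+\dots+e_r$, this gives
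\[
\dim_{\fieldk}(H_p)_i=\dim_{\fieldk}(H_{r-p})_{\sigma+E-i}
\]
for all $p$ and $i$. Thus $q(t)=(-1)^rt^{\sigma+E-re}q(t^{-1})$. Since $q$ is a polynomial with constant term $1$, we conclude that
\begin{equation}\label{eqn:degree}
\deg(q)=\sigma+\sum_{j=1}^r(e_j-e).
\end{equation}

It remains to count complex zeros of $q$. If $\zeta^e=1$, then $q(\zeta)=h(\zeta,1)$. The polynomial $h(t,1)$ is the graded Euler characteristic of the Koszul complex over $C$, so
\[
h(t,1)=\HS(C)\prod_{j=1}^r(1-t^{e_j}).
\]
As $\HS(C)$ is a polynomial, $q$ vanishes at each of the $e-1$ roots of unity $\zeta\neq1$ with $\zeta^e=1$. Furthermore, the definition of $\Phi_J$ and (V1) give
\[
v(h)=v(\Phi_J)+(c+r)-c\geq r-\delta(J).
\]
By (V3), the polynomial $q$ vanishes at $t=1$ to order at least $r-\delta(J)$. Therefore $\deg(q)\geq(e-1)+r-\delta(J)$, and \eqref{eqn:degree} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
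We may assume that $I$ is Artinian. The second inequality is \eqref{eqn:HU}. The first is clear if $\mu(I)=c$, so suppose $r:=\mu(I)-c\geq1$. Let $\ma$ be generated by $c$ general forms in $I_D$. It is a CI ideal, and $I/\ma$ is minimally generated by $r$ forms of degree $D$. Theorem \ref{thm:invariance} and Proposition \ref{prop:main} give $r+D-1\leq c(D-1)$, that is, $\mu(I)\leq(c-1)D+1$.

For sharpness, let $c\geq 2$. We construct licci ideals $I^{(D)}$ generated by $(c-1)D+1$ linearly independent forms of degree $D$, such that the top degree of $S/I^{(D)}$ is $(c-1)(D-1)$. The top degree equals $T(I^{(D)})-c$, so this suffices. Start with $I^{(1)}:=\mm$. Given $I^{(D)}$, choose general forms $b_1,\dots,b_{c-1}\in I^{(D)}$ of degree $D+1$ and a general linear form $\ell$, so that $b_1,\dots,b_{c-1},\ell$ is a regular sequence. Put
\[
I^{(D+1)}:=\langle b_1,\dots,b_{c-1}\rangle+\ell I^{(D)}.
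\]
This is a basic double link of $I^{(D)}$. Explicitly, let $f$ be a general form of large degree and let $J:=\langle b_1,\dots,b_{c-1},f\rangle:I^{(D)}$. Then \eqref{eqn:colon} with $g=\ell f$ shows that $I^{(D)}\sim J\sim I^{(D+1)}$.

The $b_l$ are linearly independent modulo $\ell$, so $I^{(D+1)}$ has exactly $c-1$ more minimal generators than $I^{(D)}$. The exact sequence
\[
0\to\big(S/I^{(D)}\big)(-1)\overset{\ell}{\longrightarrow}S/I^{(D+1)}\to S/\langle b_1,\dots,b_{c-1},\ell\rangle\to0
\]
shows that $S/I^{(D+1)}$ has top degree $(c-1)D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Again we may assume that $I$ is Artinian. Choose a CI ideal $\ma\subsetneq I$ such that $S/\ma$ has socle degree $\sigma>s$, and let $J:=\ma:I$. The module $J/\ma$ is the $\fieldk$-dual of $S/I$, shifted so that its top degree is $\sigma$. Since $S/I$ is level, $J/\ma$ is minimally generated by $h_s$ forms of degree $\sigma-s$. The ideal $J$ is licci, so Theorem \ref{thm:invariance} and Proposition \ref{prop:main} give $h_s+(\sigma-s)-1\leq\sigma$. Hence $h_s\leq s+1$.

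Equality holds for $\langle x_1,x_2\rangle^{s+1}+\langle x_3,\dots,x_c\rangle$. This ideal is licci, because it is obtained from $\mm$ by $s$ basic double links.
\end{proof}

\begin{remark}
Theorem \ref{thm:generators} excludes Betti tables that \eqref{eqn:HU} allows. For example, the ideal $\langle y^4,z^4\rangle+x\langle x,y,z\rangle^3$ in $\fieldk[x,y,z]$ is generated by twelve quartics and has $T=9$. It satisfies \eqref{eqn:HU}, but a licci ideal of height three generated by quartics has at most nine generators.
\end{remark}

\section{Variations of the Bounds}\label{sec:Variations}
We now drop the assumptions that $I$ is licci, equigenerated or level.

\begin{prop}\label{prop:general}
Let $I\subsetneq\fieldk[x_1,\dots,x_c]$ be an Artinian ideal.
\begin{enumerate}
\item If the minimal generators of $I$ have degrees $d_1\leq\dots\leq d_n$, then
\[
n\leq(c-1)d_1+1+\sum_{i=1}^n(d_i-d_1)+\delta(I).
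\]
\item If the socle of $S/I$ has a basis with degrees $s_1\geq\dots\geq s_\tau$, and $J$ is any ideal directly linked to $I$, then
\[
\tau\leq s_1+1+\sum_{j=1}^{\tau}(s_1-s_j)+\delta(J).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we may assume $n>c$. Let $f_1,\dots,f_n$ be minimal generators with $\deg(f_i)=d_i$. We can arrange that the last $c$ of them form a regular sequence. Indeed, suppose $f_{i+1},\dots,f_n$ is a regular sequence of length less than $c$. No minimal prime over it contains all of $f_1,\dots,f_i$, since $I$ is Artinian. As $\fieldk$ is infinite, adding general homogeneous multiples of $f_1,\dots,f_{i-1}$ to $f_i$ moves $f_i$ outside all these primes.

Now apply Proposition \ref{prop:main} with $\ma=\langle f_{n-c+1},\dots,f_n\rangle$. It gives
\[
(n-c)+d_1-1\leq\sum_{i>n-c}(d_i-1)+\sum_{i\leq n-c}(d_i-d_1)+\delta(I),
\]
which rearranges to (1).

For (2), write $J=\ma:I$, and let $\sigma$ be the socle degree of $S/\ma$. Then $J/\ma$ is minimally generated by $\tau$ forms of degrees $\sigma-s_1\leq\dots\leq\sigma-s_\tau$, and the assertion is Proposition \ref{prop:main}.
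\end{proof}

A generator of degree $d_1+1$ contributes equally to both sides of (1), and a socle element of degree $s_1-1$ contributes equally to both sides of (2). After passing to an Artinian reduction, we obtain the following restrictions on Hilbert functions.

\begin{cor}
Let $I$ be a licci ideal of height $c$ in a polynomial ring, with $h$-vector $(h_0,\dots,h_s)$.
\begin{enumerate}
\item If $I$ is generated in degrees $D$ and $D+1$, then $\dim_{\fieldk}I_D\leq(c-1)D+1$.
\item If the socle of an Artinian reduction lies in degrees $s-1$ and $s$, then $h_s\leq s+1$.
\end{enumerate}
\end{cor}

A liaison class is the union of at most two even liaison classes, so the defect takes at most two values on it by Theorem \ref{thm:invariance}. Proposition \ref{prop:general} then shows that linear growth is a feature of every class.

\begin{cor}\label{cor:allClasses}
For each liaison class $\mathcal{L}$ of Artinian ideals in $\fieldk[x_1,\dots,x_c]$, there is a constant $\delta_{\mathcal{L}}$ with the following properties.
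\begin{enumerate}
\item Every $I\in\mathcal{L}$ generated in a single degree $D$ has at most $(c-1)D+1+\delta_{\mathcal{L}}$ minimal generators.
\item Every $I\in\mathcal{L}$ such that $S/I$ is level of socle degree $s$ has type at most $s+1+\delta_{\mathcal{L}}$.
\end{enumerate}
\end{cor}

The construction in the proof of Theorem \ref{thm:generators} can start from any equigenerated Artinian ideal. Hence the slope $c-1$ in (1) is optimal for every class that contains one. For $c\geq3$ the constant cannot be chosen independently of the class, since Proposition \ref{prop:general} gives
\[
\delta(\mm^D)\geq\binom{D+c-1}{c-1}-(c-1)D-1.
\]

\begin{remark}[The Remaining Case]
The series $\Phi_I$ does not determine $\mu(I)$ in general, because a generator and a syzygy of the same degree can cancel in it. This cannot happen in the initial degree, which is the fact used in Proposition \ref{prop:main}. A proof of the Generator Conjecture for arbitrary degrees will have to detect such cancelling pairs by other means.
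\end{remark}

\end{document}
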